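\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\newtheorem{lem}{LEMMA}
\newtheorem{theo}[lem]{THEOREM}
\newtheorem{coro}[lem]{COROLLARY}
\newtheorem{prop}[lem]{PROPOSITION}
\newtheorem{remark}[lem]{Remark}

\begin{document}
\title[General truncations of Hankel operators]{Oblique and curved truncations of multilinear Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge2$, we show that a bounded $n$-linear Hankel operator remains bounded after truncation by any half-space, with a sharp logarithmic estimate. This answers a question of Bonami, Grellier and Kacim. The same conclusion holds for convex sets, semialgebraic sets and arbitrary staircases. These results follow from one criterion for multipliers of bounded variation, whose critical exponent we determine.
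\end{abstract}
\keywords{Hankel operator, truncation, Schur multiplier, bounded variation, Hardy spaces}
\maketitle

\section{Statement of the results}

We show that boundedness of multilinear Hankel operators survives all truncations by half-spaces, as well as truncations by large classes of curved or irregular sets. Let us fix the setting. For a vector $x$ with non negative coordinates, $|x|$ is the sum of these coordinates. Identify the Hardy space $\mathcal H^2(\D)$ with $\ell^2(\N)$, where $\N=\{0,1,\dots\}$. The $n$-linear Hankel operator $H_b^{(n)}$ with symbol $b(z)=\sum b_\eta z^\eta$ is the operator from $(\mathcal H^2(\D))^n$ to $\mathcal H^2(\D)$ with matrix $(b_{|i|})$, $i=(i_0,\dots,i_n)\in\N^{n+1}$.

Given a bounded function $m$ on $\N^{n+1}$, let $\Pi_m(H^{(n)}_b)$ be the operator with matrix $(m(i)b_{|i|})$. Its norm is that of the form
$$B_{m,b}(a^0,\dots,a^n)=\sum_{i\in\N^{n+1}}m(i)\,b_{|i|}\,a^0_{i_0}\cdots a^n_{i_n}$$
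on finitely supported sequences with the $\ell^2$ norm. We call $\|\Pi_m\|$ the best constant $C$ in
$$\|\Pi_m(H_b^{(n)})\|\le C\|H_b^{(n)}\|.$$
When $m$ is the indicator of a set $E$, we write $\Pi_E$ and speak of the {\sl truncation} by $E$. For $\beta\in\R^n$ and $\gamma\in\R$, the truncation by the half-space $\{i_0\ge\beta_1i_1+\dots+\beta_ni_n+\gamma\}$ is denoted by $\Pi_{\beta,\gamma}$.

For $n=1$, Bonami and Bruna \cite{BB} derived the boundedness of $\Pi_{\beta,\gamma}$, $\beta\ne-1$, from the theorem of Lacey and Thiele \cite{LT}. For $n\ge2$, Bonami, Grellier and Kacim \cite{BGK}, continuing \cite{GK}, treated the case of equal slopes $\beta=\nu(1,\dots,1)$, with a bound that is locally uniform in $\nu\in\R\setminus\{-1,0\}$. Equality of the slopes is what allows them to reduce to a linear Hankel operator acting on the product of the arguments. They left the other truncations as an open problem, and we know of no later work on it.

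From now on $n\ge2$. Constants $C,c>0$ depend only on $n$ and on the exponents in play, unless otherwise stated, and $A\simeq B$ means $cB\le A\le CB$. Our first result solves the problem.

\begin{theo}\label{half}
Let $\beta\in\R^n$ and $\gamma\in\R$. Put $\eps=\max_k|1+\beta_k|$ and $\gamma_+=\max(\gamma,0)$. Then
$$\|\Pi_{\beta,\gamma}\|\le C\log\big(2+\min(\gamma_+,1/\eps)\big),$$
and the two sides are comparable when $\eps\le1/2$. For every $\beta$,
$$\sup_\gamma\|\Pi_{\beta,\gamma}\|\simeq\log(2+1/\eps).$$
\end{theo}

Here $1/0=\infty$. Thus $(-1,\dots,-1)$ is the only singular slope.

Theorem \ref{half} is a special case of a criterion in which flatness of the boundary plays no role. Let $e_0,\dots,e_n$ be the canonical basis and $\partial_km(i)=m(i+e_k)-m(i)$. We single out two variables, say $i_0$ and $i_1$; by symmetry, any other pair may be used. Put
$$V(m)=\sup|m|+\max_{k=0,1}\ \sup_{L\parallel e_k}\ \sum_{i\in L}|\partial_km(i)|,$$
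where $L$ runs over the lines parallel to $e_k$. For $S\subset\N$, put
$$\mu_m(S)=\sum_{|i|\in S}\big(|\partial_0m(i)|+|\partial_1m(i)|\big).$$
The letters $N$ and $t$ will denote powers of two in the following definitions. For $1\le t\le N$ and $\kappa>0$, let
$$w_m(N,t)=N^{-n}\max_S\mu_m(S),\qquad D_\kappa(m)=\sup_N\sum_{t\le N}w_m(N,t)^\kappa,$$
the maximum being taken over the intervals $S\subset[N,2N)$ made of $t$ integers. For an indicator, $w_m$ measures how much of the boundary fits in a thin slab on which $|i|$ is almost constant. Our main result is the following.

\begin{theo}\label{main}
Assume that $0<\kappa<1/4$, or that $\kappa=1/4$ and $n\ge3$. Then every $m$ with $V(m)\le1$ satisfies
\begin{equation}\label{crit}
\|\Pi_m\|\le C\big(1+D_\kappa(m)\big).
\end{equation}
For all other pairs $(n,\kappa)$ with $n\ge2$ and $\kappa>0$, no such constant $C$ exists.
\end{theo}

No regularity is required of $m$ in the variables $i_2,\dots,i_n$. Here are the consequences for curved truncations.

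\begin{coro}\label{curved}
\begin{enumerate}
\item[(a)] If $m:\N^{n+1}\to[0,1]$ is non decreasing in one variable and non increasing in another, then $\|\Pi_m\|\le C$. This applies to the truncation by $\{i_0\ge\Phi(i_1,\dots,i_n)\}$, for any real function $\Phi$ that is non decreasing in $i_1$.
\item[(b)] Let $E\subset[0,\infty)^{n+1}$ be convex and non empty. Put $h=\sup_E|x|$ if $E$ is bounded, and $h=\inf_E|x|$ otherwise. Then $\|\Pi_E\|\le C\log(2+h)$.
\item[(c)] Let $R$ be a real polynomial of degree $d\ge1$ on $\R^{n+1}$. Then $\|\Pi_{\{R\ge\gamma\}}\|<\infty$ for each $\gamma\in\R$. These norms are bounded uniformly in $\gamma$ if and only if the homogeneous part of degree $d$ of $R$ is not a multiple of $(x_0+\dots+x_n)^d$.
\item[(d)] If $E$ is a finite Boolean combination of convex sets and semialgebraic sets, then $\|\Pi_E\|<\infty$.
\end{enumerate}
\end{coro}

For instance, the truncations by Euclidean balls centered at the origin are uniformly bounded, while those by the simplices $\{|i|\le h\}$ are not.

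\begin{remark}\label{onedir}
Two directions are needed. If $\partial_1$ is removed from the definitions of $V$ and $\mu_m$, then (\ref{crit}) fails for every $\kappa>0$. We prove this at the end of the paper.
\end{remark}

\begin{remark}\label{hp}
Let $0<p_0,\dots,p_n\le2$. Inequality (\ref{crit}) remains valid when the norms of the forms are taken on $\mathcal H^{p_0}(\D)\times\dots\times\mathcal H^{p_n}(\D)$, and so do all the upper bounds above. See Section 3.
\end{remark}

Let us compare with the bilinear theory. Once $i_2,\dots,i_n$ are frozen, $m$ becomes a bilinear Fourier multiplier. Indicators of curved planar sets have been studied by time-frequency analysis, for instance for the disc \cite{GL}, for Lipschitz curves that avoid the degenerate directions \cite{CHL}, and for special convex sets and staircases \cite{ST,Ci}. To our knowledge, no such bound is available for an arbitrary staircase or convex set. We do not estimate the individual slices: the gain comes from summing over the frozen variables.

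Expanding a rough symbol in wavelets and estimating each scale in $L^2$ is a method of Grafakos, He, Honz\'\i k, Park and Slav\'\i kov\'a \cite{GHS,GHHP}. The localization in Lemma \ref{key} is in the spirit of the amalgam estimates of Kato, Miyachi and Tomita \cite{KMT}. The shape of (\ref{crit}) recalls Zygmund's test for the absolute convergence of the Fourier series of a function of bounded variation \cite[Ch.~VI]{Z}. The description of bounded $H_b^{(n)}$ by Lipschitz spaces is taken from \cite{BGK}, where the logarithmic growth for the slope $-1$ is also observed.

Our method says nothing new about $n=1$, and Theorem \ref{main} is not a characterization of all multipliers.

Section 2 derives Theorem \ref{half} and Corollary \ref{curved} from Theorem \ref{main}, and Section 3 proves Theorem \ref{main}. The proof of (\ref{crit}) rests on the Haar system, Plancherel's formula and H\"older's inequality. It uses no bound for bilinear or multilinear Hilbert transforms.

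\section{The link between truncations and multipliers of bounded variation}

Let $\T$ be the unit circle with its normalized measure, and let $\alpha=(n-1)/2$. Put $W_0=1+z$. For $j\ge1$, let $W_j$ be the polynomial whose coefficients equal $1$ at $2^j$, vanish outside $(2^{j-1},2^{j+1})$, and are affine on both sides of $2^j$. These kernels are uniformly bounded in $L^1(\T)$, and their coefficients add up to $1$ on $\N$. We recall the following known fact.

\begin{prop}\label{lip}
One has $\|H_b^{(n)}\|\simeq\sup_{j\ge0}2^{j\alpha}\|W_j*b\|_\infty$.
\end{prop}

Indeed, by factorization, $\|H^{(n)}_b\|$ is comparable to the norm of $b$ as a functional on $\mathcal H^{2/(n+1)}(\D)$. The dual of this space is the Lipschitz--Zygmund space $\Lambda_\alpha(\D)$, and the right-hand side is a norm on $\Lambda_\alpha(\D)$. See \cite[Section 1]{BGK}, \cite[Ch.~7]{D} and \cite[Appendix 2]{P}.

In particular, $\|H_b^{(n)}\|\le CN^\alpha\|b\|_\infty$ for polynomials of degree at most $N$, $N\ge1$. We shall also use the classical fact that the functions
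$$g_{\tau,\rho}(z)=\sum_{\tau\le|u|\le\rho}\frac{z^u}{u},\qquad 1\le\tau\le\rho,$$
are uniformly bounded on $\T$. It gives our lower bounds.

\begin{lem}\label{lower}
Let $1\le\tau\le h$ be integers. Assume that $m(i)=0$ for $|i|\le h-\tau$ and $m(i)=1$ for $h+\tau\le|i|\le2h$. Then $\|\Pi_m\|\ge c\log(h/\tau)$.
\end{lem}

\begin{proof}
Take $b=z^hg_{\tau,h}$, so that $\|H_b^{(n)}\|\le Ch^{\alpha}$, and take $a^k=\one_{[0,2h]}$ for all $k$. Then
$$B_{m,b}(a^0,\dots,a^n)=\sum_{u=\tau}^h\frac1u\binom{h+u+n}{n}\ge\frac{h^n}{n!}\log\frac h\tau .$$
Since $h^\alpha\prod_k\|a^k\|_2\simeq h^n$, the lemma follows.
\end{proof}

In the rest of this section we use Theorem \ref{main} with $\kappa=1/5$, and we assume $V(m)\le C$. At most $2(2N)^n$ lines parallel to $e_0$ or $e_1$ contribute to $\mu_m([N,2N))$, so $w_m\le C$. Hence
\begin{equation}\label{triv}
\sum_{t\le N}w_m(N,t)^\kappa\le C\log(2N).
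\end{equation}
Moreover, if $\mu_m(\{\eta\})\le AN^{n-1}$ for all $\eta\in[N,2N)$, then $w_m(N,t)\le C\min(1,At/N)$, and so
\begin{equation}\label{trans}
\sum_{t\le N}w_m(N,t)^\kappa\le C\log(2+A).
\end{equation}
Finally, for $k\neq l$, the set $\{i\in\N^{n+1}:|i|=\eta\}$ is covered by at most $(\eta+1)^{n-1}$ lines parallel to $e_k-e_l$.

\begin{proof}[Proof of Theorem \ref{half}]
Let $m$ be the indicator of $\{\nu(i)\ge\gamma\}$, where $\nu(i)=i_0-\sum\beta_ki_k$. Then $V(m)\le2$, and $\nu(i)$ differs from $|i|$ by at most $\eps|i|$. If $\partial_0m(i)$ or $\partial_1m(i)$ is non zero, then
\begin{equation}\label{near}
|\nu(i)-\gamma|\le1+\eps.
\end{equation}
Suppose $\eps>0$, and choose $k$ with $|1+\beta_k|=\eps$. Along a line parallel to $e_0-e_k$, the form $\nu$ changes by $\pm\eps$ at each step. So (\ref{near}) holds at no more than $3+2/\eps$ points of the line. Therefore $\mu_m(\{\eta\})\le C(1+1/\eps)(\eta+1)^{n-1}$, and (\ref{trans}) gives $D_\kappa(m)\le C\log(2+1/\eps)$.

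If $\eps\le1/2$, then (\ref{near}) also forces $|i|\le2\gamma_++3$, and (\ref{triv}) gives $D_\kappa(m)\le C\log(2+\gamma_+)$. If $\eps>1/2$, the first estimate is already a constant. The upper bound is proved.

For the lower bound, let $\eps\le1/2$ and $\Gamma=\min(\gamma_+,1/\eps)$. The truncation does not affect the symbol $z^h$ when $h\ge2\gamma_+$. Thus $\|\Pi_{\beta,\gamma}\|\ge1$, which suffices when $\Gamma\le16$. When $\Gamma>16$, Lemma \ref{lower} applies with $h=\lfloor\gamma\rfloor$ and $\tau=\lceil2\eps h\rceil+1$, and $h/\tau\ge\Gamma/6$.

The last assertion follows, since $\|\Pi_{\beta,0}\|\ge1$ for every $\beta$ (take $b=1$).
\end{proof}

\begin{proof}[Proof of Corollary \ref{curved}]
(a) We may assume that $\partial_0m\ge0\ge\partial_1m$. Then $V(m)\le2$ and
$$|\partial_0m(i)|+|\partial_1m(i)|=m(i+e_0)-m(i+e_1).$$
On a line parallel to $e_0-e_1$, the sum of these quantities telescopes and is at most $1$. So $\mu_m(\{\eta\})\le(\eta+1)^{n-1}$, and (\ref{trans}) applies.

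\smallskip
(b) Let $m=\one_E$, so that $V(m)\le3$. If $E$ is bounded, $\mu_m$ is carried by $[0,h]$ and (\ref{triv}) suffices. Let $E$ be unbounded. By (\ref{triv}) and (\ref{trans}), it is enough to show that $\mu_m(\{\eta\})\le C\eta^{n-1}$ for $\eta\ge2h+2$. For such $\eta$, there are $p,q\in E$ with $|p|\le\eta/2$ and $|q|\ge2\eta$.

Let $|i|=\eta$, and suppose that one of the points $i$, $i+e_r$ belongs to $E$ and the other does not. Call them $x$ and $x'$ respectively. There is a linear form $\nu$, whose coefficients satisfy $\max|\nu_k|=1$, such that $\nu\le\nu(x')$ on $E$. The coefficients cannot all lie in $[0.9,1]$, for then $\nu(q)\ge1.8\eta>\eta+1\ge\nu(x')$. Nor can they all lie in $[-1,-0.9]$, for then $\nu(p)\ge-\eta/2>-0.9\eta\ge\nu(x')$. Hence $\nu_k-\nu_l>1/10$ for some $k,l$, and
$$\nu\big(x+10(e_k-e_l)\big)>\nu(x)+1\ge\nu(x').$$
So $x\in E$ and $x+10(e_k-e_l)\notin E$. By convexity, at most ten lattice points of a line parallel to $e_k-e_l$ have this property. As $|x|\in\{\eta,\eta+1\}$, there are at most $C\eta^{n-1}$ possible points $x$.

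\smallskip
(c) Here constants may depend on $R$. Let $m$ be the indicator of $\{R\ge\gamma\}$, so that $V(m)\le2d+1$. Let $R_d$ be the homogeneous part of degree $d$ of $R$. Fix $S=[\eta,\eta+t)\subset[N,2N)$. For $y\in[0,2]^n$, put
\begin{align*}
\tilde R(y)&=N^{-d}\big(R(\eta-N|y|,Ny)-\gamma\big)\\
&=R_d(\eta/N-|y|,y)-\gamma N^{-d}+O(1/N).
\end{align*}
For $\xi\in[1,2]$, the polynomial $y\mapsto R_d(\xi-|y|,y)$ is not zero, by homogeneity. By compactness in $\xi$, it follows that $\sup_{[0,2]^n}|\tilde R|\ge c$ for $N\ge N_0(R,\gamma)$. If $R_d$ is not a multiple of $(x_0+\dots+x_n)^d$, this polynomial is not even constant. The oscillation of $\tilde R$ is then bounded below, and $N_0$ can be chosen independent of $\gamma$.

Let $N\ge N_0$. If $i=(i_0,i')$ satisfies $|i|\in S$ and $\partial_0m(i)\ne0$, then $R=\gamma$ somewhere on the segment $[i,i+e_0]$. By the mean value theorem, $|\tilde R|\le Ct/N$ on the cube $N^{-1}(i'+[0,1]^n)$. We now use the Remez inequality of \cite{BG}: for a non zero polynomial of degree at most $d$, the subset of $[0,2]^n$ where its modulus is at most $\delta$ times its maximum modulus on $[0,2]^n$ has measure at most $C_{n,d}\,\delta^{1/d}$. So there are at most $CN^n(t/N)^{1/d}$ possible $i'$, and each one corresponds to at most $2d$ values of $i_0$. The same argument applies to $\partial_1$. Hence $w_m(N,t)\le C(t/N)^{1/d}$ for $N\ge N_0$. Together with (\ref{triv}), this gives $D_\kappa(m)\le C\log(2+N_0)$.

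Conversely, let $R_d=\omega(x_0+\dots+x_n)^d$ and $\gamma=\omega h^d$, with $h$ a large integer. For $|i|\le2h$ we have $R(i)=\omega|i|^d+O(h^{d-1})$. So Lemma \ref{lower} applies, with $\tau$ independent of $h$, to $m$ if $\omega>0$ and to $1-m$ if $\omega<0$. Thus $\|\Pi_m\|\to\infty$ as $h\to\infty$.

\smallskip
(d) For indicators, $|\partial_k(mm')|\le|\partial_km|+|\partial_km'|$. Hence the sets for which $V$ and $D_\kappa$ are finite form a Boolean algebra. By the proofs of (b) and (c), this algebra contains the convex sets and the sets $\{R\ge0\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We shall expand $m$ in the Haar system in the variables $i_0$ and $i_1$. The next lemma handles one pair of scales. For a finite set $Q'\subset\N^{n-1}$, we write
$$P(Q')=\max_{\theta\in\N}\#\{k\in Q':|k|=\theta\}.$$

\begin{lem}\label{key}
Let $1\le s\le t$ be integers. Let $I$ and $J$ run over finite families of intervals made of $s$ and $t$ integers respectively, and let $k$ run over $Q'$. Let $f_I$, $g_J$ be polynomials with spectra in $I$, $J$, such that $\sum\|f_I\|_2^2\le1$ and $\sum\|g_J\|_2^2\le1$. Let $\|\varphi\|_{L^\infty(\T)}\le1$ and $\sum|a_k|^2\le1$, and put
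$$X_{I,J}(\theta)=\int_\T\varphi\, f_I\,g_J\,z^\theta,\qquad \sigma(I,J,k)=\min I+\min J+|k|.$$
Assume that the weights $\lambda=\lambda(I,J,k)\ge0$ satisfy
\begin{equation}\label{weights}
\sup_{J,k}\sum_I\lambda\le1,\qquad\sup_{I,k}\sum_J\lambda\le1,\qquad\sum_{\sigma(I,J,k)\in S}\lambda\le K
\end{equation}
for every interval $S$ of $t$ integers. Then
$$\sum_{I,J,k}\lambda\,|a_k|\,\big|X_{I,J}(|k|)\big|\le C\big(P(Q')\,s\,K\big)^{1/4}.$$
\end{lem}

\begin{proof}
We localize at the scale $1/s$. Let $\chi(z)=|s^{-1}\sum_{u=0}^{s-1}z^u|^2$. Its spectrum lies in $(-s,s)$, and
$$0\le\chi\le1,\qquad \frac cs\le\int_\T\chi^3\le\int_\T\chi^2\le\frac1s.$$
For $y\in\T$, put $\chi_y(z)=\chi(z\bar y)$ and
$$X^y_{I,J}(\theta)=\int_\T(\varphi\chi_y)(f_I\chi_y)(g_J\chi_y)z^\theta.$$
Then $X_{I,J}=(\int\chi^3)^{-1}\int_\T X^y_{I,J}\,dy$.

Fix $y$, and write $X$ for $|X^y_{I,J}(|k|)|$. Put
$$F_I=\|f_I\chi_y\|_2,\quad G_J=\|g_J\chi_y\|_2,\quad F^2=\sum F_I^2,\quad G^2=\sum G_J^2.$$
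We discard the pairs with $F_IG_J=0$, for which $X=0$. The polynomial $f_I\chi_y$ has at most $3s$ frequencies, so $\|f_I\chi_y\|_\infty^2\le3sF_I^2$. Therefore the product $\pi_{I,J}=(f_I\chi_y)(g_J\chi_y)$ satisfies
\begin{equation}\label{prod}
\|\pi_{I,J}\|_2^2\le3sF_I^2G_J^2.
\end{equation}

We prove three estimates. First, the Cauchy--Schwarz inequality and the first two conditions in (\ref{weights}) give $\sum_{I,J}\lambda F_IG_J\le FG$ for each $k$. Hence
\begin{equation}\label{e1}
\sum\lambda\,|a_k|^2F_IG_J\le FG.
\end{equation}

Secondly, the numbers $X^y_{I,J}(\theta)$ are Fourier coefficients of $\varphi\chi_y\pi_{I,J}$, and $|\varphi\chi_y|\le1$. By Plancherel's formula, (\ref{prod}) and $\lambda\le1$,
\begin{equation}\label{e2}
\sum\lambda X^2\le3sP(Q')F^2G^2.
\end{equation}

Thirdly, let $\psi_\eta=\int_\T\varphi\chi_yz^\eta$, so that $\sum_{\eta\in\Z}|\psi_\eta|^2\le1/s$. The spectrum of $\pi_{I,J}z^{|k|}$ lies within distance $4t$ of $\sigma=\sigma(I,J,k)$. So (\ref{prod}) gives
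$$X^2\le3sF_I^2G_J^2\sum_{|\eta-\sigma|\le4t}|\psi_\eta|^2.$$
The last condition in (\ref{weights}) now yields
\begin{equation}\label{e3}
\sum\lambda\frac{X^2}{F_I^2G_J^2}\le3s\sum_\eta|\psi_\eta|^2\sum_{|\sigma-\eta|\le4t}\lambda\le27K.
\end{equation}

We combine these estimates through the identity
$$|a_k|X=\big(|a_k|^2F_IG_J\big)^{1/2}\big(X^2\big)^{1/4}\Big(\frac{X^2}{F_I^2G_J^2}\Big)^{1/4}.$$
H\"older's inequality with exponents $2,4,4$ and (\ref{e1})--(\ref{e3}) give
$$\sum\lambda|a_k|X\le3\big(P(Q')sK\big)^{1/4}FG.$$
It remains to integrate in $y$. Both $\int F^2dy$ and $\int G^2dy$ are at most $\int\chi^2$, and $\int\chi^2\le C\int\chi^3$.
\end{proof}

We next sum over the scales inside a box. Let $Q=Q_0\times Q_1\times Q'$, where $Q_0,Q_1\subset\N$ are intervals whose cardinalities $q_0,q_1$ are powers of two. Put
$$\mu_Q(t)=\max_S\sum_{i\in Q,\ |i|\in S}\big(|\partial_0m(i)|+|\partial_1m(i)|\big),$$
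where $S$ runs over the intervals of $t$ integers.

\begin{prop}\label{box}
Let $V(m)\le1$, and let $b$ be a polynomial with $\|b\|_\infty\le1$. Let $a^0,a^1,a$ be sequences on $Q_0,Q_1,Q'$ with $\ell^2$ norms at most $1$. Then, with $P=P(Q')$,
\begin{multline*}
\Big|\sum_{i=(i_0,i_1,k)\in Q}m(i)\,b_{|i|}\,a^0_{i_0}a^1_{i_1}a_k\Big|\\
\le\big(P\min(q_0,q_1)\big)^{1/2}+C\sum_{t\le\max(q_0,q_1)}\big(P\mu_Q(t)\big)^{1/4},
\end{multline*}
the last sum being taken over powers of two.
\end{prop}

\begin{proof}
Bisect $Q_0$ repeatedly. To each resulting interval $I$ with at least two points, attach the Haar function equal to $1$ on its left half and to $-1$ on its right half. Together with $\one_{Q_0}$, these functions form an orthogonal basis of $\ell^2(Q_0)$. We group them in {\sl generations}. The Haar generation of length $s$ consists of the Haar functions with $|I|=s$. The constant generation consists of $\one_{Q_0}$ alone and has length $q_0$. Within a generation, the functions have disjoint supports $I$, and we denote them by $u_I$. We do the same on $Q_1$, with functions $v_J$.

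For each $k$, expand $m(\cdot,\cdot,k)$ in the product basis. The coefficients are
$$c_{I,J}(k)=\frac1{|I||J|}\sum_{i_0\in I,\,i_1\in J}m(i_0,i_1,k)\,u_I(i_0)v_J(i_1).$$
Always $|c_{I,J}(k)|\le1$. Comparing the values of $m$ at $i_0$ and $i_0+|I|/2$, and similarly in the second variable, we also get
\begin{align}
|c_{I,J}(k)|&\le\frac1{|J|}\sum_{I\times J\times\{k\}}|\partial_0m|&&\text{if $u_I$ is a Haar function,}\label{c0}\\
|c_{I,J}(k)|&\le\frac1{|I|}\sum_{I\times J\times\{k\}}|\partial_1m|&&\text{if $v_J$ is a Haar function.}\label{c1}
\end{align}

Fix a pair of generations. By symmetry, we may assume that their lengths satisfy $s=|I|\le t=|J|$. Put
$$\varphi(z)=b(\bar z),\qquad f_I=\sum u_I(i_0)a^0_{i_0}z^{i_0},\qquad g_J=\sum v_J(i_1)a^1_{i_1}z^{i_1}.$$
In the notation of Lemma \ref{key}, this pair contributes
$$\sum_{I,J,k}c_{I,J}(k)\,a_k\,X_{I,J}(|k|)$$
to the form. The weights $\lambda=|c_{I,J}(k)|$ satisfy the first two conditions in (\ref{weights}). For a Haar generation this follows from (\ref{c0}) or (\ref{c1}) and from $V(m)\le1$. For a constant generation the sum has only one term.

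For the third condition, note that the sets $I\times J\times\{k\}$ are disjoint, and that $0\le|i|-\sigma(I,J,k)<2t$ on each of them. There are three cases.

If the $u_I$ are Haar functions, (\ref{c0}) allows $K=3\mu_Q(t)/t$. The contribution is at most $C(s/t)^{1/4}(P\mu_Q(t))^{1/4}$, which we can sum over $s\le t$.

If $u_I$ is constant and the $v_J$ are Haar functions, (\ref{c1}) allows $K=3\mu_Q(t)/s$. The contribution is at most $C(P\mu_Q(t))^{1/4}$, and only the value $s=q_0$ occurs.

If both are constant, the Cauchy--Schwarz inequality and Plancherel's formula bound the contribution by
$$P^{1/2}\|\varphi f_Ig_J\|_2\le P^{1/2}\|f_I\|_\infty\|g_J\|_2\le(Ps)^{1/2},$$
where $s=\min(q_0,q_1)$. Adding up the contributions, we obtain the proposition.
\end{proof}

\begin{proof}[Proof of (\ref{crit})]
Assume that $\|H_b^{(n)}\|\le1$ and $\|a^r\|_2\le1$ for $0\le r\le n$. The term $i=0$ contributes at most $1$. We split the other indices according to their two largest coordinates.

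Let $\Delta_0=\{0\}$ and $\Delta_j=[2^{j-1},2^j)$ for $j\ge1$. For $i\ne0$, define $j_r$ by $i_r\in\Delta_{j_r}$. Let $p$ be the first index at which $j_r$ is maximal, and let $q$ be the first index at which $j_r$ is maximal among $r\ne p$. Put $j=j_p\ge1$ and $l=j_q\le j$. The set of all $i$ with given $(p,q,j,l)$, when not empty, is a box $Q=\prod Q_r$. Here $Q_p=\Delta_j$, $Q_q=\Delta_l$, and each other side is $[0,2^l)$ or $[0,2^{l-1})$.

All sides have cardinality a power of two. One of them has at most $2^j$ points, and all the others have at most $2^l$ points. Let $Q'=Q_2\times\dots\times Q_n$. A point of $Q'$ with prescribed sum is determined by any $n-2$ of its coordinates. So
$$P(Q')\le2^{l(n-2)},\qquad\min(q_0,q_1)\le2^l.$$
Put $\omega(t)=2^{-jn}\mu_Q(t)$. At most $2\cdot2^j2^{l(n-1)}$ lines parallel to $e_0$ or $e_1$ meet $Q$, so
\begin{equation}\label{om1}
\omega(t)\le2\cdot2^{-(j-l)(n-1)}.
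\end{equation}
On $Q$ we have $2^{j-1}\le|i|<(n+1)2^j$. Hence $\omega(t)\le C\sum_Nw_m(N,\min(t,N))$, where $N$ runs over the boundedly many powers of two in this range. Since $2^j\le2N$, we obtain
\begin{equation}\label{om2}
\sum_{t\le2^j}\omega(t)^\kappa\le CD_\kappa(m).
\end{equation}

By Proposition \ref{lip}, a sum of boundedly many polynomials $W_{j'}*b$ has the same coefficients as $b$ in this range of $|i|$, and has sup norm at most $C2^{-j(n-1)/2}$. We apply Proposition \ref{box} to this polynomial, with $a=a^2\otimes\dots\otimes a^n$. The contribution of $Q$ to $B_{m,b}$ is then at most $C\|a^p\one_{\Delta_j}\|_2\|a^q\one_{\Delta_l}\|_2$ times
$$2^{-(j-l)(n-1)/2}+2^{-(j-l)(n-2)/4}\sum_{t\le2^j}\omega(t)^{1/4}.$$
Write $\omega^{1/4}=\omega^{1/4-\kappa}\omega^\kappa$. By (\ref{om1}) and (\ref{om2}), the last display is at most $C(1+D_\kappa(m))2^{-\delta(j-l)}$, where
$$\delta=\frac{n-2}4+(n-1)\Big(\frac14-\kappa\Big)<\frac{n-1}2.$$
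Our hypothesis on $(n,\kappa)$ ensures that $\delta>0$. By Young's inequality,
$$\sum_{p\ne q}\ \sum_{l\le j}2^{-\delta(j-l)}\|a^p\one_{\Delta_j}\|_2\|a^q\one_{\Delta_l}\|_2\le C,$$
and (\ref{crit}) follows.
\end{proof}

\begin{proof}[Proof of Remark \ref{hp}]
Factorization and duality now give Proposition \ref{lip} with $\alpha=\sum1/p_r-1$. Let $a^r$ be the coefficients of $f_r$. By an inequality of Hardy and Littlewood (see \cite[Ch.~5]{D}), the sequence $\tilde a^r_u=(1+u)^{1/2-1/p_r}a^r_u$ has $\ell^2$ norm at most $C\|f_r\|_{\mathcal H^{p_r}}$. On the box $Q$ above,
$$\|a^r\one_{Q_r}\|_2\le2^{j(1/p_r-1/2)}\|\tilde a^r\one_{Q_r}\|_2.$$
The product of these factors is $2^{j(\alpha-(n-1)/2)}$, which is exactly compensated by the faster decay of $W_j*b$. The rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof that the range of $\kappa$ is optimal]
By homogeneity, it suffices to construct multipliers for which $V(m)$ and $D_\kappa(m)$ stay bounded while $\|\Pi_m\|\to\infty$.

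Let $\tau\le\rho$ and $M$ be powers of two. Put $N=8\rho M$, and $h_v=N+(8v+4)\rho$ for $0\le v<M$. Let $r_v=\pm1$ be the Rudin--Shapiro signs \cite{R}, for which $|\sum_{v<M}r_vz^v|\le\sqrt{2M}$ on $\T$. Let $\phi$ vanish outside $(0,2\rho)$, equal $1$ on $[\tau,\rho]$, and be affine on $[0,\tau]$ and on $[\rho,2\rho]$. Define
$$\Psi(\eta)=\sum_vr_v\phi(\eta-h_v),\qquad m(i)=\one_{\{i_0<\rho,\ i_1<\rho\}}\Psi(|i|),$$
$$b=M^{-1/2}N^{-\alpha}\sum_vr_vz^{h_v}g_{\tau,\rho}(z),\qquad\alpha=\frac{n-1}2.$$
The spectrum of $b$ lies in $[N,2N)$ and $\|b\|_\infty\le CN^{-\alpha}$. So $\|H_b^{(n)}\|\le C$.

The variation of $\Psi$ over $t$ consecutive steps is at most $C(\min(1,t/\tau)+t/\rho)$. In particular $V(m)\le C$. The measure $\mu_m$ is carried by $[N,2N)$. On each level $|i|=\eta$ in this range, there are $\simeq\rho^2N^{n-2}$ points with $i_0,i_1<\rho$. At most $C\rho N^{n-2}$ of them have $i_0=\rho-1$ or $i_1=\rho-1$. Hence
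$$w_m(N,t)\le CM^{-2}\big(\min(1,t/\tau)+t/\rho\big),$$
and therefore
\begin{equation}\label{up}
D_\kappa(m)\le C\big(1+M^{-2\kappa}\log(\rho/\tau)\big).
\end{equation}

The product $\Psi(\eta)b_\eta$ equals $M^{-1/2}N^{-\alpha}/u$ if $\eta=h_v+u$ with $\tau\le u\le\rho$, and it vanishes otherwise. Take $a^0=a^1=\rho^{-1/2}\one_{[0,\rho)}$, and $a^r=N^{-1/2}\one_{[0,2N)}$ for $r\ge2$. Then
\begin{equation}\label{down}
\begin{split}
B_{m,b}(a^0,\dots,a^n)&\ge c\,M^{1/2}N^{-\alpha}\log(\rho/\tau)\cdot\rho^2N^{n-2}\cdot\rho^{-1}N^{-\alpha}\\
&\ge c\,M^{-1/2}\log(\rho/\tau).
\end{split}
\end{equation}

Let $\kappa>1/4$. Choose $\tau=1$ and $\log_2\rho=\lceil M^{2\kappa}\rceil$. Then $D_\kappa(m)\le C$, while $\|\Pi_m\|\ge cM^{2\kappa-1/2}\to\infty$ as $M\to\infty$.

Now let $n=2$ and $\kappa=1/4$. Fix an integer $T\ge1$ and take $\rho=2^{2^T}$. For $1\le j\le T$, let $m^j$, $b^j$, $N_j$ be given by the construction with $M=4^j$ and $\tau=\rho\,2^{-2^j}$, so that $\log_2(\rho/\tau)=M^{1/2}$. Put $m=\sum m^j$ and $b=\sum b^j$. On the support of $m^j$ we have $i_2\in[N_j/2,2N_j)$, and these intervals are disjoint. Thus $V(m)\le C$. Each $\mu_{m^j}$ is carried by its own interval $[N_j,2N_j)$, so $D_{1/4}(m)\le C$ by (\ref{up}). Moreover $\|H_b^{(2)}\|\le C$ by Proposition \ref{lip}. Keep $a^0$ and $a^1$ as before, and take
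$$a^2=T^{-1/2}\sum_jN_j^{-1/2}\one_{[N_j/2,2N_j)},$$
whose $\ell^2$ norm is bounded. By (\ref{down}), each $j$ contributes at least $cT^{-1/2}$ to the form. Hence $\|\Pi_m\|\ge c\sqrt T$. This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Remark \ref{onedir}]
In the last construction, take $\tau=1$ and $m(i)=\one_{\{i_0<\rho\}}\Psi(|i|)$, and replace $a^1$ by $N^{-1/2}\one_{[0,2N)}$. The variation of $m$ in the direction $e_0$ is bounded. Each level $|i|=\eta\in[N,2N)$ now has $\simeq\rho N^{n-1}$ points with $i_0<\rho$. When only $\partial_0$ is counted, we get $w_m(N,t)\le CM^{-1}(1+t/\rho)$, and so $D_\kappa(m)\le C(1+M^{-\kappa}\log\rho)$. The computation (\ref{down}) becomes
$$B_{m,b}(a^0,\dots,a^n)\ge c\,(M\rho/N)^{1/2}\log\rho\ge c\log\rho.$$
It remains to let $\rho\to\infty$ with $M^\kappa\ge\log\rho$.
\end{proof}

\end{document}
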